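\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\EX}[1]{\mathbb{E}\left[#1\right]}

\begin{document}

\title{Chessboard colorings of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cells of an arrangement of an even number $n$ of hyperplanes in $\RP^d$ can be colored black and white like a chessboard. A classical problem, which appears in Arnold's list, asks in the case $d=2$ how much the sizes of the two color classes can differ. We answer it asymptotically in every dimension, for arrangements in which any $d$ hyperplanes meet in a single point: the largest difference lies between $\frac{1}{d+1}\binom{n-1}{d}$ and $\frac{1}{d+1}\binom{n}{d}$. In particular, for simple arrangements in even dimension the largest ratio of black to white cells tends to $(d+2)/d$. The upper bound comes from a signed count of faces, combined with the generalized lower bound theorem for polytopes and with Gale duality. The lower bound is an exact expectation in a model of random arrangements. The same model shows that the largest number of simplicial cells of a simple arrangement lies between $\frac{2}{d+1}\binom{n-1}{d}$ and $\frac{2}{d+1}\binom{n}{d}$.
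\end{abstract}

\maketitle

\section{Introduction}

A finite set of lines cuts the plane into polygons, which can be painted black and white so that polygons with a common edge get different colors. How unequal the two color classes can be is an old question of combinatorial geometry. It goes back to L.~Fejes T\'oth \cite{FT}, it was studied by Pal\'asti \cite{Pal}, Simmons and Wetzel \cite{SW} and Gr\"unbaum \cite{Gr}, and it is Problem 1983-4 in Arnold's collection \cite{Arnold}. In the language of real algebraic geometry, it compares the numbers of connected components of $\{P>0\}$ and $\{P<0\}$ when $P$ is a product of linear forms.

We recall the answer for $n$ lines. Every edge borders exactly one black polygon, and every bounded polygon has at least three edges. Together with Euler's formula, this bounds the difference between the classes by $n^2/6+O(n)$. F\"uredi and Pal\'asti \cite{FP} showed that the constant is right, by constructing simple arrangements with $n^2/3-O(n)$ triangles of the same color. So in the plane the largest difference and the largest number of triangles are governed by one and the same count.

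Purdy and Wetzel \cite{PW} took up the coloring problem for simple arrangements in $\R^d$. Here the planar argument loses its force. Counting facets in place of edges only shows that the ratio of the two classes is at most $d+o(1)$, and simplices can make up only a small fraction of the cells. As far as we know, the leading constant had not been determined for any $d\ge 4$.

In this paper we treat both planar problems in arbitrary dimension. The coloring problem is discussed in \S\ref{subsec:color} (cf.\ Theorem~\ref{thm:color}), and the number of simplicial cells in \S\ref{subsec:simplex} (cf.\ Theorem~\ref{thm:simplex}). Their upper bounds need different arguments, but the lower bounds come from a single family of arrangements with a randomly chosen parameter, described in \S\ref{subsec:model}. We work in projective space, where the statements are cleanest, and return to $\R^d$ at the end (cf.\ Corollary~\ref{cor:affine}).

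\subsection{Black and white cells}
\label{subsec:color}

Let $\ell_1,\dots,\ell_n$ be linear forms on $\R^{d+1}$ with no common zero in $\RP^d$, and let $\Gamma\subset\RP^d$ be the arrangement of their zero sets. A \emph{cell} is a connected component of $\RP^d\setminus\Gamma$. If $n$ is even, the sign of $P=\ell_1\cdots\ell_n$ is well defined on $\RP^d$. We write $b(\Gamma)$ for the number of cells where $P>0$ and $w(\Gamma)$ for the number where $P<0$.

As usual, $\Gamma$ is \emph{simple} if any $d+1$ of the forms are linearly independent. We call it \emph{quasi-simple} if any $d$ of them are, that is, if any $d$ hyperplanes meet in a single point. Any number of hyperplanes short of all of them may then pass through a vertex. This is the hypothesis customary in the higher-dimensional Sylvester and orchard problems \cite{BM,LS}. For $d=2$ it only says that the lines are distinct.

\begin{theorem}
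\label{thm:color}
Let $d\ge2$, and let $n\ge d+2$ be even. Let $D(n,d)$ be the maximum of $|b(\Gamma)-w(\Gamma)|$ over all quasi-simple arrangements $\Gamma$ of $n$ hyperplanes in $\RP^d$. Then
\begin{equation}
\label{eq:main}
\frac{1}{d+1}\binom{n-1}{d}\le D(n,d)\le\frac{1}{d+1}\binom{n}{d}.
\end{equation}
If $d$ is even, the maximum is attained by a simple arrangement. If $d$ is odd, every simple arrangement has $b=w$.
\end{theorem}

\begin{remark}
The two sides of \eqref{eq:main} differ by the factor $n/(n-d)$, so they determine $D(n,d)$ asymptotically whenever $d=o(n)$. For fixed $d$ they give
\[
D(n,d)=\frac{n^d}{(d+1)!}+O(n^{d-1}).
\]
For simple arrangements in even dimension, the ratio $d$ obtained by counting facets improves to the sharp value $(d+2)/d$ (cf.\ Corollary~\ref{cor:ratio}). The last assertion of the theorem is just Euler's relation. We include it because it shows that in odd dimension the whole difference comes from multiple points.
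\end{remark}

\begin{remark}
For $d=3$ the upper bound holds for all arrangements of distinct planes with no common point (cf.\ Proposition~\ref{prop:three}). For $d\ge4$ we do not know whether the quasi-simple hypothesis can be dropped.
\end{remark}

\subsection{Simplicial cells}
\label{subsec:simplex}

A cell is \emph{simplicial} if it has exactly $d+1$ facets. Shannon \cite{Sh} proved that there are always at least $n$ such cells. In a simple arrangement they are the mutations of the associated oriented matroid \cite{RS}. Our second result extends the theorem of F\"uredi and Pal\'asti on triangles to all dimensions.

\begin{theorem}
\label{thm:simplex}
Let $d\ge2$ and $n\ge d+2$. Let $S(n,d)$ be the largest number of simplicial cells in a simple arrangement of $n$ hyperplanes in $\RP^d$. Then
\[
\frac{2}{d+1}\binom{n-1}{d}\le S(n,d)\le\frac{2}{d+1}\binom{n}{d}.
\]
\end{theorem}

\begin{remark}
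The upper bound is an elementary count at the vertices, and we claim no novelty for it. The content of the theorem is that it is nearly attained.
\end{remark}

\subsection{A random arrangement model}
\label{subsec:model}

For each real number $s$ we define an arrangement $\Gamma_s$ of $n$ hyperplanes in $\RP^d$ (cf.\ Definition~\ref{def:model}). The points of $\RP^d$ are trigonometric polynomials with $d+1$ roots, not necessarily real, whose sum is $s$ modulo $n$. The $j$-th hyperplane consists of those that vanish at the integer $j$.

\begin{theorem}
\label{thm:model}
Let $d\ge2$ and $n\ge d+2$, and let $c$ be uniformly distributed on $\{0,\dots,n-1\}$.
\begin{enumerate}
\item The arrangement $\Gamma_s$ is quasi-simple for every $s$, and simple if $s\notin\Z$.
\item The expected number of simplicial cells of $\Gamma_{c+1/2}$ is at least $\frac{2}{d+1}\binom{n-1}{d}$.
\item Let $n$ be even. Put $\theta=1/2$ if $d$ is even, and $\theta=1$ if $d$ is odd. Then
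\[
\EX{(-1)^{c+d+1}\bigl(b(\Gamma_{c+\theta})-w(\Gamma_{c+\theta})\bigr)}=\frac{1}{d+1}\binom{n-1}{d}.
\]
\end{enumerate}
\end{theorem}

The underlying configurations are known. For $d=2$ this is the construction of \cite{FP}. In general the dual points form a coset of a finite subgroup of a rational curve with an isolated real node, and Lin and Swanepoel \cite{LS} use such cosets for the orchard problem. What we add is a description of all the cells and their colors.

\section{A Signed Count of Faces}

Let $L=(\ell_1,\dots,\ell_n)$ be a list of nonzero linear forms on a real vector space $V$. Let $T(L)\subset\{\pm1\}^n$ be the set of sign vectors that $L$ takes at points where no $\ell_i$ vanishes, and put
\[
\sigma(L)=\sum_{\tau\in T(L)}\tau_1\cdots\tau_n .
\]
If $n$ is odd then $\sigma(L)=0$, since $T(L)=-T(L)$. If $L$ is nonempty and linearly independent then again $\sigma(L)=0$, since all sign vectors occur. In the setting of \S\ref{subsec:color}, with $n$ even, we have $\sigma(L)=2(b-w)$.

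Suppose that $\dim V=d+1$ and that $L$ spans $V^*$. The words simple and quasi-simple are used as before. They always include the spanning condition, and we now allow any $d\ge0$. The list $L$ divides the sphere $S^d\subset V$ into relatively open \emph{faces}. In this section and in the appendix, cells and vertices are the faces of dimension $d$ and $0$ on the sphere. The closure of a cell is the radial image of a convex $d$-polytope, with which we identify it. If $L$ is simple, these polytopes are simple.

For a face $F$, let $L_F$ be the sublist of forms vanishing on $F$, and let $\eps(F)$ be the product of the signs on $F$ of the remaining forms. We write $C\ge F$ if $F$ lies in the closure of the cell $C$. Such cells correspond bijectively to the elements of $T(L_F)$, so
\begin{equation}
\label{eq:local}
\sum_{C\ge F}\eps(C)=\eps(F)\,\sigma(L_F).
\end{equation}
If $L$ is quasi-simple, $d\ge1$ and $v$ is a vertex, then $L_v$ is a simple list on the $d$-dimensional space $V/\R v$.

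For a simple $e$-polytope $Q$, let $f_i(Q)$ be its number of $i$-dimensional faces, with $f_e(Q)=1$. Define
\[
h(Q;t)=\sum_{i=0}^e f_i(Q)(t-1)^i=\sum_j h_j(Q)\,t^j,\qquad g_j(Q)=h_j(Q)-h_{j-1}(Q),
\]
where $h_{-1}=0$. Thus $g_j(Q)$ is the coefficient of $t^j$ in $(1-t)h(Q;t)$. We need the Dehn--Sommerville relations and the inequalities of the generalized lower bound theorem. They are usually stated for the polar simplicial polytope (see \cite[Chapter~8]{Ziegler}).

\begin{theorem}[Dehn--Sommerville; Stanley \cite{Stanley}]
\label{thm:glbt}
A simple $e$-polytope satisfies $h_j=h_{e-j}$ for $0\le j\le e$, and $g_j\ge0$ for $0\le j\le e/2$.
\end{theorem}

When we add up face numbers over all cells, with the signs $\eps(C)$, only the cells themselves and the multiple points contribute.

\begin{lemma}
\label{lem:cancel}
Let $L$ be quasi-simple and $d\ge1$. Then
\[
\sum_C\eps(C)f_i(C)=
\begin{cases}
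\sigma(L) & \text{if } i=d,\\
0 & \text{if } 0<i<d,\\
\sum_v\eps(v)\sigma(L_v) & \text{if } i=0,
\end{cases}
\]
where $v$ runs over the vertices. If $L$ is simple, the last sum is zero too.
\end{lemma}

\begin{proof}
The case $i=d$ is the definition of $\sigma$. For $i<d$, sum \eqref{eq:local} over the faces $F$ of dimension $i$. The list $L_F$ has rank $d-i\ge1$. If $i>0$, it has fewer than $d$ members, because any $d$ forms are independent. Hence it is independent, and $\sigma(L_F)=0$. If $L$ is simple, every $L_v$ is independent as well.
\end{proof}

\begin{corollary}
\label{cor:odd}
Let $L$ be quasi-simple and $d$ odd. Then
\begin{equation}
\label{eq:euler}
2\sigma(L)=\sum_v\eps(v)\sigma(L_v).
\end{equation}
In particular, $\sigma(L)=0$ if $L$ is simple.
\end{corollary}

\begin{proof}
Multiply Euler's relation $\sum_{i=0}^d(-1)^if_i(C)=1$ by $\eps(C)$, sum over all cells, and apply Lemma~\ref{lem:cancel}.
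\end{proof}

\subsection{Colorings of simple arrangements}

In even dimension Euler's relation says nothing about $\sigma(L)$, and we use the middle $g$-number instead. Write
\[
\Cat_m=\frac{1}{m+1}\binom{2m}{m}=\frac{1}{2m+1}\binom{2m+1}{m}
\]
for the Catalan numbers.

\begin{proposition}
\label{prop:total}
Let $m\ge0$, and let $L$ be a simple list of $n\ge2m+1$ forms with $d=2m$. Then
\[
\sum_C g_m(C)\le 2\,\Cat_m\binom{n}{2m}.
\]
\end{proposition}

The proof is a counting argument, given in Appendix~\ref{app:total}.

\begin{proposition}
\label{prop:simple}
Let $L$ be a simple list of $n$ forms on a space of dimension $d+1\ge1$. Then
\[
|\sigma(L)|\le\frac{2}{d+1}\binom{n}{d}.
\]
\end{proposition}

\begin{proof}
For $d=0$ there are only two sign vectors, and for odd $d$ we have Corollary~\ref{cor:odd}. Let $d=2m\ge2$. By Lemma~\ref{lem:cancel},
\[
\sum_C\eps(C)\,h(C;t)=\sigma(L)\,(t-1)^{2m}.
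\]
Multiplying by $1-t$ and comparing coefficients of $t^m$, we obtain
\begin{equation}
\label{eq:signedg}
\sum_C\eps(C)\,g_m(C)=(-1)^m\binom{2m+1}{m}\sigma(L).
\end{equation}
Every $g_m(C)$ is nonnegative by Theorem~\ref{thm:glbt}. Therefore Proposition~\ref{prop:total} gives
\[
\binom{2m+1}{m}|\sigma(L)|\le\sum_Cg_m(C)\le\frac{2}{2m+1}\binom{2m+1}{m}\binom{n}{2m}.
\qedhere
\]
\end{proof}

\begin{remark}
A polygon with $k$ edges has $g_1=k-3$. So for $m=1$ this proof is the classical edge count.
\end{remark}

At a multiple point we will need a second bound, which is stronger when there are few forms. It is the Gale dual of the first.

\begin{corollary}[of Proposition~\ref{prop:simple}]
\label{cor:dual}
Let $L$ be a simple list of $k$ forms on a space of dimension $r\ge1$. Then
\[
|\sigma(L)|\le\frac{2}{r+1}\binom{k}{r}.
\]
\end{corollary}

\begin{proof}
If $k=r$ then $\sigma(L)=0$, so let $k>r$. Consider the space
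\[
W=\Bigl\{y\in\R^k:\sum_iy_i\ell_i=0\Bigr\},
\]
of dimension $k-r$, and let $L^*$ be the list of the $k$ coordinate functions on $W$. A nonzero $y\in W$ has at least $r+1$ nonzero coordinates. Hence any $k-r$ members of $L^*$ are independent, and $L^*$ is simple.

We claim that $T(L)$ and $T(L^*)$ partition $\{\pm1\}^k$. They are disjoint, because $\sum_iy_i\ell_i(x)=0$ for all $x$ and all $y\in W$. If $\tau\notin T(L)$, Gordan's theorem of the alternative gives a nonzero $y\in W$ with $\tau_iy_i\ge0$ for all $i$. Fewer than $k-r$ coordinates of $y$ vanish, and these are independent as functions on $W$. So a small perturbation of $y$ in $W$ has sign vector $\tau$, which proves the claim.

It follows that $\sigma(L)=-\sigma(L^*)$. By Proposition~\ref{prop:simple},
\[
|\sigma(L)|\le\frac{2}{k-r}\binom{k}{k-r-1}=\frac{2}{r+1}\binom{k}{r}.
\qedhere
\]
\end{proof}

\subsection{Arrangements with multiple points}

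In even dimension, multiple points can be removed without decreasing $|\sigma|$.

\begin{lemma}
\label{lem:perturb}
Let $d\ge2$ be even, and let $L$ be quasi-simple but not simple. There are quasi-simple lists $L^+$ and $L^-$ of the same length as $L$, each with fewer dependent $(d+1)$-subsets, such that
\[
2\sigma(L)=\sigma(L^+)+\sigma(L^-).
\]
\end{lemma}

\begin{proof}
Choose a form $\ell$ in a dependent $(d+1)$-subset, and let $L_0$ be $L$ with $\ell$ removed. The other $d$ members of the subset are independent, so $\ell$ is a combination of them. Hence $L_0$ still spans $V^*$ and is quasi-simple.

Let $\lambda$ be a form that vanishes at no vertex of $L_0$, and put $\ell^\pm=\ell\pm\eta\lambda$. Take $\eta>0$ so small that $\ell^\pm$ has the sign of $\ell$ at every vertex of $L_0$ where $\ell\ne0$. Then $\ell^\pm$ vanishes at no vertex of $L_0$, so it is independent of any $d$ members of $L_0$. Thus the lists $L^\pm=(L_0,\ell^\pm)$ are quasi-simple and have fewer dependent $(d+1)$-subsets than $L$.

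Let $C$ be a cell of $L_0$, with sign $\eps_0(C)$. For a nonzero form $\mu$, let $s_\mu(C)$ be the sign of $\mu$ on $C$ if this sign is constant, and $0$ otherwise. The two halves of a cell cut by $\mu$ cancel, so
\[
\sigma(L_0,\mu)=\sum_C\eps_0(C)\,s_\mu(C).
\]
If $\ell$ takes both signs on the vertices of $C$, or vanishes at none of them, then $s_{\ell^+}(C)=s_{\ell^-}(C)=s_\ell(C)$. In the remaining case the hyperplane $\{\ell=0\}$ supports $C$ along a face. If this face had dimension $i\ge1$, then $\ell$ and the $d-i$ members of $L_0$ vanishing on it would be a dependent set of at most $d$ forms. So the face is a single vertex. One of the numbers $s_{\ell^\pm}(C)$ then equals $s_\ell(C)$, and the other is $0$. Consequently,
\[
2\sigma(L)-\sigma(L^+)-\sigma(L^-)=\sum_{v}\ \sum_{C\ge v}\eps_0(C)\,s_\ell(C),
\]
where $v$ runs over the vertices of $L_0$ with $\ell(v)=0$. The cells $C\ge v$ that are cut by $\ell$ contribute zero to the right side.

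If $C\ge v$ is cut by $\ell$, both halves have $v$ in their closure, by convexity. So the inner sum is the signed number of cells of $L$ around $v$, which is $\eps(v)\sigma(L_v)$ by \eqref{eq:local}. But $L_v$ is simple and its sphere has odd dimension $d-1$. Hence $\sigma(L_v)=0$ by Corollary~\ref{cor:odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}, except for the lower bound]
Let $L$ be quasi-simple. We must show that $|\sigma(L)|\le\frac{2}{d+1}\binom nd$.

Let $d$ be even. Applying Lemma~\ref{lem:perturb} repeatedly, we reach a simple list $L'$ with $|\sigma(L')|\ge|\sigma(L)|$. So the maximum is attained by a simple arrangement, and the bound follows from Proposition~\ref{prop:simple}.

Let $d$ be odd. Simple arrangements have $b=w$ by Corollary~\ref{cor:odd}. In general, let $k_v$ be the length of $L_v$. Any $d$ forms vanish together at exactly two vertices of the sphere, so $\sum_v\binom{k_v}{d}=2\binom nd$. By \eqref{eq:euler} and Corollary~\ref{cor:dual} with $r=d$,
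\[
2|\sigma(L)|\le\sum_v|\sigma(L_v)|\le\frac{2}{d+1}\sum_v\binom{k_v}{d}=\frac{4}{d+1}\binom nd.
\qedhere
\]
\end{proof}

In dimension three, multiple lines may be allowed as well.

\begin{proposition}
\label{prop:three}
Let $\Gamma$ consist of an even number $n$ of distinct planes in $\RP^3$ with no common point. Then $|b(\Gamma)-w(\Gamma)|\le\frac14\binom n3$.
\end{proposition}

\begin{proof}
The cells around an edge form a cycle with alternating signs, and the two cells at a facet have opposite signs. So \eqref{eq:euler} still holds. Let $\beta_v$ be the number of independent triples in $L_v$. Since $\sum_v\beta_v\le2\binom n3$, it suffices to prove that $|\sigma(L_v)|\le\beta_v/2$.

The list $L_v$ defines $k\ge3$ distinct lines in $\RP^2$ with no common point, and we may assume that $k$ is even. Let $b'\ge w'$ be the sizes of their color classes, so that $|\sigma(L_v)|=2(b'-w')$. Let $m_p$ be the number of lines through a vertex $p$, and let $t_2$ be the number of vertices with $m_p=2$. There are $\sum_pm_p$ edges and $1+\sum_p(m_p-1)$ cells. The classical count $3b'\le\sum_pm_p$ therefore gives
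\[
3(b'-w')\le\sum_p(3-m_p)-3\le t_2-3 .
\]
Also $3\beta_v\ge(k-2)t_2$, since a double point and any further line give an independent triple. If $k\ge6$, it follows that $b'-w'\le\beta_v/4$. If $k=4$, then either $b'=w'$, or $t_2=6$, $b'-w'=1$ and $\beta_v=4$.
\end{proof}

\section{Random Trigonometric Arrangements and an Application to Simplicial Cells}

In \S\ref{sec:def} we define the arrangements $\Gamma_s$. In \S\ref{sec:apply} we derive the remaining parts of Theorems~\ref{thm:color} and~\ref{thm:simplex} from Theorem~\ref{thm:model}, which is proved in \S\ref{sec:cells}. Two consequences are recorded in \S\ref{sec:affine}.

\subsection{The trigonometric model}
\label{sec:def}

Put $r=d+1$ and $\omega=\pi/n$, and recall that $n>r$. To a real binary form $Q(X,Y)$ of degree $r$ we associate the function
\[
f_Q(x)=Q(\cos\omega x,\sin\omega x),\qquad\text{which satisfies}\quad f_Q(x+n)=(-1)^rf_Q(x).
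\]
For $y\in\R$ let
\[
\lambda_y=Y\cos\omega y-X\sin\omega y .
\]
Every nonzero real linear form is a real multiple of $\lambda_y$ for exactly one $y$ modulo $n$. We have
\[
\lambda_y(\cos\omega x,\sin\omega x)=\sin\omega(x-y),\qquad \lambda_y(-i,1)=e^{i\omega y}.
\]
In particular, $f_Q(y)=0$ if and only if $\lambda_y$ divides $Q$. So for $Q\ne0$, the function $f_Q$ has at most $r$ zeros modulo $n$.

\begin{definition}
\label{def:model}
For $s\in\R$, let $V_s$ be the space of real binary forms $Q$ of degree $r$ such that $e^{-i\omega s}Q(-i,1)$ is real. The arrangement $\Gamma_s$ in the projective space of $V_s$ is defined by the linear forms
\[
\ell_j(Q)=f_Q(j),\qquad j=0,\dots,n-1 .
\]
\end{definition}

The key property of $V_s$ is that
\begin{equation}
\label{eq:sum}
\lambda_{y_1}\cdots\lambda_{y_r}\in V_s\iff y_1+\dots+y_r\equiv s\pmod n .
\end{equation}
This also shows that the single real linear condition defining $V_s$ is nontrivial. Hence $\dim V_s=r$, and $\Gamma_s$ is an arrangement in $\RP^d$.

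\subsection{The extremal problems}
\label{sec:apply}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:color}]
By parts (1) and (3) of Theorem~\ref{thm:model}, some value of $c$ gives a quasi-simple arrangement with $|b-w|\ge\frac1{d+1}\binom{n-1}{d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
The lower bound follows in the same way from parts (1) and (2) of Theorem~\ref{thm:model}. For the upper bound we work on the sphere.

Two distinct simplicial cells cannot share an edge. Indeed, an edge lies on $d-1$ hyperplanes, and each of its two endpoints lies on one more. These $d+1$ hyperplanes would be the facet hyperplanes of both cells. Taking their forms as coordinates, both cells would be orthants. Since $n\ge d+2$ there is a further form, and all its coefficients are nonzero. It has constant sign on only two orthants, which are opposite and hence share no edge.

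The cells around a vertex look like the $2^d$ orthants of $\R^d$, and two of them share an edge unless they are opposite. So each of the $2\binom nd$ vertices lies in at most two simplicial cells. Each simplicial cell of $\RP^d$ lifts to two cells of the sphere, with $d+1$ vertices each. The bound follows.
\end{proof}

\subsection{Cells of the trigonometric model}
\label{sec:cells}

We now prove Theorem~\ref{thm:model}. The plan is as follows.
\begin{enumerate}
\item We label a cell by the set of unit intervals on which $f_Q$ changes sign.
\item Labels with fewer than $r$ elements occur for every $s$. Whether a label with $r$ elements occurs depends only on its sum (Lemma~\ref{lem:cells}).
\item The color of a cell also depends only on the sum of its label. So we can average over $c$ one label at a time.
\end{enumerate}

Given $\tau=(\tau_0,\dots,\tau_{n-1})\in\{\pm1\}^n$, put $\tau_n=(-1)^r\tau_0$, and define the \emph{label}
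\[
K(\tau)=\{k\in\{0,\dots,n-1\}:\tau_k\ne\tau_{k+1}\}.
\]
This is a bijection from the pairs $\pm\tau$ to the subsets $K\subset\{0,\dots,n-1\}$ with $|K|\equiv r\pmod2$. A cell in projective space determines a pair $\pm\tau$ and is determined by it. We say that $K$ \emph{occurs} if it is the label of a cell of $\Gamma_s$, and we write $\Sigma K$ for the sum of its elements.

\begin{lemma}
\label{lem:cells}
Let $|K|\equiv r\pmod 2$.
\begin{enumerate}
\item If $|K|>r$, then $K$ does not occur. If $|K|<r$, then $K$ occurs.
\item If $|K|=r$, then $K$ occurs if and only if $s-\Sigma K$ is congruent modulo $n$ to a number in the open interval $(0,r)$.
\item If $|K|=r$ and $s-\Sigma K$ is congruent to $\frac12$ or $r-\frac12$ modulo $n$, then the cell with label $K$ is simplicial.
\item If $n$ is even, the product $\ell_0\cdots\ell_{n-1}$ has sign $(-1)^{r+\Sigma K}$ on a cell with label $K$.
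\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Q$ lies in a cell with label $K$, then $f_Q$ has a zero in $(k,k+1)$ for every $k\in K$. So $|K|\le r$. Now let $|K|=r-2p$ with $p\ge1$, and consider
\[
Q=(X^2+Y^2+\lambda_y^2)^p\prod_{k\in K}\lambda_{k+1/2}.
\]
The first factor is positive definite, so $Q$ has label $K$. That factor takes the value $e^{2ip\omega y}$ at $(-i,1)$, so we can choose $y$ to make $Q\in V_s$.

(2) If $|K|=r$, the $r$ zeros just mentioned account for all the factors of $Q$. So $Q$ is a real multiple of
\[
Q_z=\prod_{k\in K}\lambda_{k+z_k},\qquad z\in(0,1)^K .
\]
Conversely, every such $Q_z$ has label $K$. By \eqref{eq:sum}, $Q_z\in V_s$ if and only if $\sum_kz_k\equiv s-\Sigma K\pmod n$. The possible values of $\sum_kz_k$ fill the interval $(0,r)$.

(3) In the first case, since $r<n$, the cell consists of the points $[Q_z]$ with $\sum_kz_k=\frac12$. Its closure lies in the compact set
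\[
\bigl\{[Q_z]:z\in[0,1]^K,\ \textstyle\sum_kz_k=\tfrac12\bigr\}.
\]
Here every $z_k$ is at most $\frac12$. So the closure meets $\{\ell_j=0\}$ only if $j\in K$. Thus the cell is a $d$-polytope with at most $d+1$ facets, that is, a simplex. In the second case every $z_k$ is at least $\frac12$, and the same argument applies with $K+1$ modulo $n$ in place of $K$.

(4) We have $\tau_j=\tau_0(-1)^{|\{k\in K:\,k<j\}|}$. Since $n$ is even,
\[
\prod_{j=0}^{n-1}\tau_j=\tau_0^n\prod_{k\in K}(-1)^{n-1-k}=(-1)^{|K|+\Sigma K}=(-1)^{r+\Sigma K}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
(1) Let $j_1,\dots,j_d$ be distinct. A nonzero $Q$ with $\ell_{j_1}(Q)=\dots=\ell_{j_d}(Q)=0$ is a multiple of $\lambda_{j_1}\cdots\lambda_{j_d}\lambda_y$ for some $y$. By \eqref{eq:sum}, it lies in $V_s$ exactly when $y\equiv s-j_1-\dots-j_d\pmod n$. So the $d$ hyperplanes meet in a single point. If $s\notin\Z$ then $y\notin\Z$, and no other hyperplane passes through that point. Finally, no point lies on all the hyperplanes, because $n>r$.

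(2) Fix $K$ with $|K|=r$. The residue of $c-\Sigma K$ modulo $n$ is uniformly distributed. By Lemma~\ref{lem:cells}(2,3), $K$ labels a simplicial cell of $\Gamma_{c+1/2}$ when this residue is $0$ or $r-1$. So the expected number of simplicial cells is at least
\[
\frac2n\binom nr=\frac{2}{d+1}\binom{n-1}{d}.
\]

(3) By Lemma~\ref{lem:cells}(4),
\[
(-1)^{c+r}\bigl(b(\Gamma_{c+\theta})-w(\Gamma_{c+\theta})\bigr)=\sum_{K\text{ occurs}}(-1)^{c-\Sigma K}.
\]
A label with $|K|<r$ occurs for every $c$. Its term has expectation zero, since $n$ is even.

Let $|K|=r$. By Lemma~\ref{lem:cells}(2), $K$ occurs exactly when $c-\Sigma K$ is congruent modulo $n$ to one of $0,1,\dots,q$. Here $q=r-1$ if $\theta=1/2$, and $q=r-2$ if $\theta=1$. Our choice of $\theta$ makes $q$ even. The term of $K$ therefore has expectation
\[
\frac1n\sum_{j=0}^{q}(-1)^j=\frac1n .
\]
Summing over $K$ gives $\frac1n\binom nr=\frac1{d+1}\binom{n-1}{d}$.
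\end{proof}

\subsection{On the ratio of the color classes, and on affine arrangements}
\label{sec:affine}

\begin{corollary}[of Theorem~\ref{thm:color}]
\label{cor:ratio}
Fix an even $d\ge2$. As $n\to\infty$ through even integers, the maximum of $b(\Gamma)/w(\Gamma)$ over simple arrangements of $n$ hyperplanes in $\RP^d$ tends to $(d+2)/d$.
\end{corollary}

\begin{proof}
Every simple arrangement has
\[
b+w=\sum_{i=0}^d\binom{n-1}{i}=(1+o(1))\binom nd
\]
cells. Changing the sign of one form exchanges the colors. So the maximum of $(b-w)/(b+w)$ tends to $1/(d+1)$.
\end{proof}

In $\R^d$ the chessboard coloring exists for every $n$. It is given by the sign of the product of the defining affine functions.

\begin{corollary}[of Theorem~\ref{thm:color}]
\label{cor:affine}
Fix $d\ge2$. Among arrangements of $n$ hyperplanes in $\R^d$, any $d$ of which meet in a single point, the maximum of $|b-w|$ is $n^d/(d+1)!+O(n^{d-1})$.
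\end{corollary}

\begin{proof}
Such an arrangement has $O(n^{d-1})$ unbounded cells. If all the hyperplanes pass through one point, there are no other cells. Otherwise homogenize, and include the hyperplane at infinity if $n$ is odd. The result is a quasi-simple arrangement of an even number of hyperplanes. Each bounded cell is one of its cells and keeps its color, and it has only $O(n^{d-1})$ further cells. This proves the upper bound.

For the lower bound, let $n'\in\{n-1,n\}$ be even. Take a projective arrangement attaining $D(n',d)$, and choose a hyperplane at infinity that avoids its vertices. If $n$ is odd, add an affine hyperplane of generic direction with all the vertices on its positive side. These operations change $b-w$ by $O(n^{d-1})$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:total}}
\label{app:total}

We need two identities. The second is a special case of McMullen's summation over facets \cite{McM}.

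\begin{lemma}
\label{lem:identities}
Let $m\ge1$.
\begin{enumerate}
\item Let a hyperplane avoiding the vertices of a simple $2m$-polytope $C$ cut it into $C_+$ and $C_-$, with common facet $F$. Then
\[
g_m(C_+)+g_m(C_-)=g_m(C)+g_{m-1}(F).
\]
\item If $F$ is a simple $(2m-1)$-polytope, then
\[
\sum_{G\text{ facet of }F}g_{m-1}(G)=(m+1)\,g_{m-1}(F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A face of $C$ that is not cut belongs to exactly one half. An $i$-face that is cut gives an $i$-face of each half, and an $(i-1)$-face of $F$ that belongs to both. The surplus is
\[
(t-1)^i+2(t-1)^{i-1}=(1+t)(t-1)^{i-1}.
\]
Hence $h(C_+;t)+h(C_-;t)=h(C;t)+(1+t)h(F;t)$, and so
\[
g_m(C_+)+g_m(C_-)=g_m(C)+g_m(F)+g_{m-1}(F).
\]
Finally $g_m(F)=0$, by the Dehn--Sommerville relations in dimension $2m-1$.

(2) Put $e=2m-1$. An $i$-face of $F$ lies in exactly $e-i$ facets, so
\[
\sum_Gh(G;t)=e\,h(F;t)-(t-1)h'(F;t).
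\]
In terms of coefficients, $\sum_Gh_k(G)=(e-k)h_k(F)+(k+1)h_{k+1}(F)$, which also holds trivially for $k=-1$. Subtract the case $k=m-2$ from the case $k=m-1$, and use $h_m(F)=h_{m-1}(F)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:total}]
We use induction on $m$, and for fixed $m$ on $n$. If $m=0$, there are two cells, each with $g_0=1$, and equality holds. If $m\ge1$ and $n=2m+1$, every cell is a simplex and has $g_m=0$.

Let $m\ge1$ and $n>2m+1$. Remove the last form $\ell_n$, leaving a simple list $L_0$. The hyperplane $\{\ell_n=0\}$ avoids the vertices of $L_0$. Its intersections with the cells of $L_0$ are the cells $F$ of a simple list of $n-1$ forms on $S^{2m-1}$. By Lemma~\ref{lem:identities}(1) and induction on $n$,
\begin{equation}
\label{eq:step}
\sum_Cg_m(C)\le2\,\Cat_m\binom{n-1}{2m}+\sum_Fg_{m-1}(F).
\end{equation}

Each facet of an $F$ is a cell of one of $n-1$ simple lists of $n-2$ forms on $S^{2m-2}$, and it is a facet of exactly two of the cells $F$. By Lemma~\ref{lem:identities}(2) and induction on $m$,
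\[
\sum_Fg_{m-1}(F)\le\frac{2(n-1)}{m+1}\cdot2\,\Cat_{m-1}\binom{n-2}{2m-2}=2\,\Cat_m\binom{n-1}{2m-1}.
\]
The equality uses
\[
(n-1)\binom{n-2}{2m-2}=(2m-1)\binom{n-1}{2m-1},\qquad \Cat_m=\frac{2(2m-1)}{m+1}\,\Cat_{m-1}.
\]
Substituting in \eqref{eq:step} and applying Pascal's rule completes the proof.
\end{proof}

\end{document}
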